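\documentclass[reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title[The existence problem for Hopf-Galois structures]{Skew bracoids and the existence problem for Hopf-Galois structures}
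\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hopf-Galois structures on separable field extensions are described by skew bracoids, and have been classified in many particular degrees. We show that the general problem contains the solution of arbitrary polynomial equations over prime fields. For each affine scheme $\cQ$ of finite type over $\mathbb{Z}$ we construct an explicit family of supersoluble groups of degree $p^{k}$, with $k$ fixed and $p \geq 5$ prime, such that the Hopf-Galois structures on the corresponding extensions are in bijection with $\cQ(\F_{p})$. Assuming the Exponential Time Hypothesis, we prove that no polynomial time algorithm decides from the Galois group of its closure whether an extension is Hopf-Galois. In contrast, we classify the minimal Hopf-Galois structures on all finite separable extensions, and hence the Hopf-Galois extensions with no proper intermediate fields.
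\end{abstract}

\maketitle

\section{Introduction} \label{sec_introduction}

A \textit{Hopf-Galois structure} on a finite extension of fields $L/K$ is given by a $K$-Hopf algebra $H$ over which $L$ is a module algebra, in such a way that the natural map $L \otimes_{K} H \rightarrow \mathrm{End}_{K}(L)$ is bijective. An extension possessing one is said to be \textit{Hopf-Galois}. Suppose that $L/K$ is separable of degree $n$. The Galois group $G$ of its Galois closure permutes the $n$ embeddings of $L$ transitively, and we call this permutation group the \textit{group of $L/K$}. Greither and Pareigis \cite{GP87} proved that the Hopf-Galois structures on $L/K$ correspond to the regular subgroups of the symmetric group that are normalized by $G$; the isomorphism class of the subgroup is the \textit{type} of the structure. For Galois extensions these subgroups can be described using skew braces \cite{GV17}, \cite{ST23}. Martin-Lyons and Truman \cite{MLT24} introduced \textit{skew bracoids} in order to extend this description to all separable extensions.

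These results leave open the basic question of \textit{which} separable extensions are Hopf-Galois, and in how many ways. Greither and Pareigis answered it for $n \leq 5$. Childs \cite{Ch89} showed that an extension of prime degree is Hopf-Galois precisely when its group is soluble, and Byott \cite{By96} treated degrees $n$ coprime to $\varphi(n)$. More recent work covers the degrees $p^{2}$ and $2p$ \cite{CS20}, several families of squarefree degrees \cite{BML22}, \cite{Dar25}, and, by computer, many small degrees \cite{CS20}, \cite{DO25}. The theoretical results take the form of lists of groups with explicit counting formulae. One might hope for a similar description in each degree $p^{k}$ or, failing that, for an efficient test.

In this paper we show that the existence problem is as complicated as the solution of arbitrary polynomial equations modulo $p$, even for supersoluble groups of prime power degree. We also show that it has a short and complete answer for extensions without intermediate fields.

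After recalling the necessary background in Section \ref{sec_definitions}, in Section \ref{sec_systems} we attach a transitive permutation group to a system of equations in four unknown bilinear maps over $\F_{p}$. We prove that this group gives rise to a skew bracoid, of any type whatsoever, if and only if the system has a solution (Theorem \ref{thm_systems}).

In Section \ref{sec_universality} we deduce our universality theorem (Theorem \ref{thm_universality}): \textit{for each affine scheme $\cQ$ of finite type over $\mathbb{Z}$ there is a family of supersoluble groups $G_{p}$ of degree $p^{k}$, defined by formulae independent of the prime $p \geq 5$, such that the Hopf-Galois structures on an extension with group $G_{p}$ are in bijection with $\cQ(\F_{p})$.} This is an instance of the phenomenon discovered by Mn\"ev \cite{Mn88} for configurations of points, and called Murphy's law by Vakil \cite{Va06}. For example, there is such a family of degree $p^{13}$ whose members are Hopf-Galois exactly when $2$ is a cube modulo $p$.

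In Section \ref{sec_complexity} we turn to algorithms. We prove that, \textit{assuming the Exponential Time Hypothesis, the Hopf-Galois property of a group of degree $n$ cannot be decided in time $n^{o(\log n/(\log\log n)^{4})}$} (Theorem \ref{thm_hardness}). The groups we use have prime power degree, and in such degrees time $n^{O((\log n)^{2})}$ is sufficient (Proposition \ref{prop_upper_bound}). We are not aware of any earlier lower bound for this problem.

Finally, in Section \ref{sec_minimal} we classify the \textit{minimal} Hopf-Galois structures on separable extensions, that is, those whose Hopf algebra has exactly two Hopf subalgebras (Theorem \ref{thm_minimal}). These were first studied by Ezome and Greither \cite{EG20}. They have recently been classified for Galois extensions by Damele \cite{Da26}, completing work of Tsang \cite{Ts26}, and those of abelian type with $G$ insoluble and soluble point stabilizers were determined by Byott \cite{By24}. As a consequence we extend Childs's theorem from extensions of prime degree to all extensions without proper intermediate fields (Corollary \ref{cor_primitive}).

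\textbf{Conventions} Groups and field extensions are finite, and vector spaces are finite dimensional. In Sections \ref{sec_systems}--\ref{sec_complexity} the letter $p$ denotes a prime with $p \geq 5$, and $\F = \F_{p}$. The classification of finite simple groups is used only in Section \ref{sec_minimal}.

\section{Definitions and background} \label{sec_definitions}

In this section we recall the link between skew bracoids and Hopf-Galois structures, in the form in which we shall use it.

\begin{definition}[\cite{MLT24}]
A \textit{skew bracoid} $(G,N)$ consists of a group $G$, a group $(N,\star)$, and a transitive action $\odot$ of $G$ on $N$ satisfying
\[ g \odot (x \star x') = (g \odot x) \star (g \odot e_{N})^{-1} \star (g \odot x') \mbox{ for all } g \in G \mbox{ and } x,x' \in N. \]
\end{definition}

Write $\lambda_{\star}$ and $\rho_{\star}$ for the left and right regular representations of $(N,\star)$. The relation above says that $G$ acts through the holomorph $\Hol(N) = \lambda_{\star}(N)\Aut(N)$ \cite[Theorem 2.8]{MLT24}. It may therefore be checked on generators of $G$, and an element fixing $e_{N}$ satisfies it if and only if it acts as an automorphism. Taking the automorphism component gives a homomorphism $\gamma : G \rightarrow \Aut(N)$, and a $\gamma(G)$-invariant subgroup of $N$ is called a \textit{left ideal}.

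Now let $G$ be a transitive subgroup of $\Perm(X)$, and fix a base point in $X$. By a \textit{$G$-operation} we mean a group operation $\star$ on $X$, having the base point as identity, that makes $(G,X)$ a skew bracoid. A subgroup of $\Perm(X)$ is \textit{$G$-stable} if it is normalized by $G$.

\begin{theorem}[\cite{GP87}, {\cite[Theorems 5.1 and 5.9]{MLT24}}] \label{thm_correspondence}
Let $L/K$ be a separable extension with group $G \leq \Perm(X)$. The following sets are in bijection:
\begin{enumerate}[label=(\roman*)]
\item Hopf-Galois structures on $L/K$;
\item $G$-stable regular subgroups $R$ of $\Perm(X)$;
\item $G$-operations $\star$ on $X$.
\end{enumerate}
Here $R = \rho_{\star}(X)$. The Hopf subalgebras correspond to the $G$-stable subgroups of $R$, and to the left ideals of $(G,X)$.
\end{theorem}

We call $G$ itself \textit{Hopf-Galois} if these sets are nonempty. By Shafarevich's theorem \cite[Theorem 9.6.1]{NSW}, every soluble transitive group is the group of some extension of any given number field.

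\begin{example} \label{eg_first}
Let $X = \F_{p}^{3}$, with coordinates $a,b,u$, and let $G$ be the group of translations of $X$. For each $\xi \in \F_{p}$, every translation is also an affine map in the coordinates $a, b, u - \xi ab$. Addition in these coordinates is therefore a $G$-operation, and different values of $\xi$ give different operations.
\end{example}

This is a case of the correspondence between commutative radical rings and abelian regular subgroups of affine groups, due to Caranti, Dalla Volta, and Sala \cite{CDS06}. Our strategy is to enlarge $G$ so that all its operations are of this shape, with parameters subject to equations of our choosing.

\section{Skew bracoids from bilinear systems} \label{sec_systems}

In this section we give the construction on which Sections \ref{sec_universality} and \ref{sec_complexity} depend.

\begin{definition} \label{defn_system}
A \textit{bilinear system} $\Sigma$ consists of $\F$-vector spaces $A$, $B$, $C$, $D$, $Y$, $U$, $V$, $W$, $Z$ and a finite list of conditions on four unknown bilinear maps
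\[ \xi : A \times B \rightarrow U, \quad \eta : C \times D \rightarrow V, \quad \beta : A \times V \rightarrow W, \quad \zeta : Y \times B \rightarrow Z. \]
Each condition is an identity of one of the following kinds, in which $s$ and $M$ are given linear maps and $\mu$ is a given bilinear map:
\begin{enumerate}[label=(\Roman*)]
\item $\beta(a,sb) = M\xi(a,b) + \mu(a,b)$, with $s : B \rightarrow V$ and $M : U \rightarrow W$;
\item $\zeta(sa,b) = M\xi(a,b) + \mu(a,b)$, with $s : A \rightarrow Y$ and $M : U \rightarrow Z$;
\item $M\eta(c,d) + \mu(c,d) = 0$, with $M : V \rightarrow W$.
\end{enumerate}
A \textit{solution} of $\Sigma$ is a quadruple $(\xi,\eta,\beta,\zeta)$ that satisfies these conditions and also
\begin{equation} \label{eqn_quadratic}
\beta(a,\eta(c,d)) = 0 \mbox{ for all } a \in A,\ c \in C,\ d \in D.
\end{equation}
\end{definition}

Let $X$ be the direct sum of the nine spaces, with base point $0$. We write its elements as $x = a+b+c+d+y+u+v+w+z$, and use primes for the components of $x'$. To each summand we assign a subset of $\{1,\ldots,5\}$, its \textit{weight}:
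\[ \begin{array}{ccccccccc}
A & B & C & D & Y & U & V & W & Z \\
\{1\} & \{2\} & \{3\} & \{4\} & \{5\} & \{1,2\} & \{3,4\} & \{1,3,4\} & \{2,5\}.
\end{array} \]
Let $(t_{1},\ldots,t_{5}) \in (\F^{\times})^{5}$ act on the summand of weight $\sigma$ as the scalar $\prod_{j \in \sigma} t_{j}$, and let $T$ be the resulting subgroup of $\Perm(X)$. Let $\Theta$ be the group of translations of $X$.

\begin{definition} \label{defn_group}
The group $G_{\Sigma} \leq \Perm(X)$ is generated by $\Theta$, $T$, and one map $g$ for each condition of $\Sigma$. According as the condition is of kind (I), (II), or (III), this map sends $x$ to
\[ x + sb + Mu + \mu(a,b), \qquad x + sa + Mu + \mu(a,b), \qquad \mbox{or} \qquad x + Mv + \mu(c,d). \]
\end{definition}

Order the summands as in the table. The maps that add to each component a function of the earlier components form a $p$-subgroup of $\Perm(X)$. This subgroup is normalized by $T$ and contains the other generators. Hence $G_{\Sigma}$ has a normal $p$-subgroup with abelian quotient of exponent dividing $p-1$, and so it is supersoluble. It is transitive because it contains $\Theta$.

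To any quadruple $(\xi,\eta,\beta,\zeta)$ we attach the bilinear map $\Gamma : X \times X \rightarrow X$ given by
\begin{equation} \label{eqn_Gamma}
\Gamma(x,x') = \xi(a,b') + \eta(c,d') + \beta(a,v') + \zeta(y,b').
\end{equation}

\begin{proposition} \label{prop_solution_to_operation}
If $(\xi,\eta,\beta,\zeta)$ is a solution of $\Sigma$ then
\[ x \star x' = x + x' + \Gamma(x,x') + \Gamma(x',x) \]
is a $G_{\Sigma}$-operation, and $(X,\star)$ is elementary abelian.
\end{proposition}
\begin{proof}
By \eqref{eqn_quadratic}, the map $\Gamma$ vanishes whenever one of its arguments is a value of $\Gamma$. It follows that $\psi(x) = x - \Gamma(x,x)$ is a bijection, with inverse $x \mapsto x + \Gamma(x,x)$, and that $\psi(x \star x') = \psi(x) + \psi(x')$. So $(X,\star)$ is elementary abelian, and it remains to show that $\psi(gx)$ is an affine function of $\psi(x)$ for each generator $g$.

The elements of $T$ are linear and commute with $\psi$. For the translation by $x'$ we have
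\[ \psi(x+x') = \psi(x) + \psi(x') - \Gamma(\psi(x),x') - \Gamma(x',\psi(x)). \]
Finally, $\psi(x)$ has components $a$, $b$, $\tilde{u} = u - \xi(a,b)$, and $\tilde{v} = v - \eta(c,d)$ in $A$, $B$, $U$, and $V$. If $g$ comes from a condition of kind (I) then
\[ \psi(gx) = \psi(x) + sb + Mu + \mu(a,b) - \beta(a,sb) = \psi(x) + sb + M\tilde{u}. \]
In the same way $\psi(gx) = \psi(x) + sa + M\tilde{u}$ for kind (II), and $\psi(gx) = \psi(x) + M\tilde{v}$ for kind (III).
\end{proof}

For the converse we must control an arbitrary operation, about which we know at first only that it defines a $p$-group. This is the purpose of the torus $T$. Fix $j \in \{1,\ldots,5\}$, and write $X = X_{0} \oplus X_{1}$, where $X_{1}$ is the sum of the summands whose weight contains $j$ and $X_{0}$ is the sum of the others. We write $x = x_{0} + x_{1}$ accordingly.

\begin{proposition} \label{prop_linear}
Let $\star$ be a $\Theta T$-operation. Then the $X_{0}$-component of $x \star x'$ depends only on $(x_{0},x_{0}')$, and for fixed $(x_{0},x_{0}')$ the $X_{1}$-component is a linear function of $(x_{1},x_{1}')$.
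\end{proposition}
\begin{proof}
Let $\omega$ generate $\F^{\times}$, and let $t \in T$ act as $1$ on $X_{0}$ and as $\omega$ on $X_{1}$. Since $t$ fixes $0$, it is an automorphism of $(X,\star)$. Put $\Lambda = \lambda_{\star}(X)$ and $\Pi = \Lambda\Theta$. Then $\Pi$ is a $p$-group normalized by $T$. By the \textit{eigenvalues} of $t$ on a $t$-invariant section of $\Pi$ we mean the scalars by which $t$ acts on the factors of a $t$-invariant composition series.

First we show that all eigenvalues of $t$ on $\Pi$ lie in $\{1,\omega\}$. This is clear for $\Pi/\Lambda$, which is a quotient of $\Theta$. Choose a series $X = N_{0} > N_{1} > \cdots > N_{r} = 0$ in $(X,\star)$ whose image in $\Lambda$ is part of a chief series of $\Pi T$. Its factors are centralized by the normal $p$-subgroup $\Pi$. Let $\gamma_{x}$ be the image under $\gamma$ of the translation by $x$, so that
\begin{equation} \label{eqn_gamma}
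x + x' = x \star \gamma_{x}(x').
\end{equation}
Since $\gamma_{x} \in \Pi$, it preserves each $N_{i}$ and acts trivially on $N_{i}/N_{i+1}$. By \eqref{eqn_gamma}, each $N_{i}$ is a subgroup of $(X,+)$ with the same cosets for both operations, and the two operations agree on $N_{i}/N_{i+1}$. The eigenvalues of $t$ on $\Lambda$ are therefore those on $(X,+)$, as required.

Now let $P = [\Pi,t]$. Since $t$ has order prime to $p$, we have $P = [P,t]$, so the only possible eigenvalue of $t$ on $P/[P,P]$ is $\omega$. The next factor of the lower central series of $P$ is a quotient of the tensor square of $P/[P,P]$, so its only possible eigenvalue is $\omega^{2}$. But $\omega^{2} \notin \{1,\omega\}$, because $p \geq 5$. Hence $P$ is abelian, and $C_{P}(t) = 1$.

Next we show that the orbits of $P$ are the cosets of $X_{1}$. The group $P$ contains $[\Theta,t]$, the group of translations by $X_{1}$, and each coset of $X_{1}$ contains exactly one fixed point of $t$. Suppose that $x_{0}$ and $gx_{0}$ are both fixed by $t$, with $g \in P$. Then $g^{-1}tgt^{-1}$ fixes $x_{0}$. The map $g \mapsto g^{-1}tgt^{-1}$ is an automorphism of $P$ that preserves the stabilizer of $x_{0}$, so $g$ fixes $x_{0}$. This proves the claim. As $P$ commutes with the translations by $X_{1}$, each of its elements acts on each coset of $X_{1}$ as a translation.

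Let $I$ be the normal subgroup of $(X,\star)$ with $\lambda_{\star}(I) = [\Lambda,t] \leq P$. It is abelian, and by coprime action $(X,\star)$ is the semidirect product of $I$ and the fixed subgroup $X_{0}$ of $t$. In particular $|I| = |X_{1}|$. By the previous paragraph, for each $x_{0} \in X_{0}$ the injective map
\[ \phi_{x_{0}} : I \rightarrow X_{1}, \qquad \phi_{x_{0}}(n) = (n \star x_{0}) - x_{0}, \]
is a homomorphism, and hence an isomorphism. Thus $x = n \star x_{0}$ with $n = \phi_{x_{0}}^{-1}(x_{1})$, and similarly $x' = n' \star x_{0}'$. We obtain
\[ x \star x' = (x_{0} \star x_{0}') + \phi_{x_{0} \star x_{0}'}\left( n \star (x_{0} \star n' \star x_{0}^{-1}) \right). \]
The first term lies in $X_{0}$. The second lies in $X_{1}$ and is additive in $(x_{1},x_{1}')$.
\end{proof}

\begin{proposition} \label{prop_form}
Let $\star$ be a $\Theta T$-operation. Then
\begin{equation} \label{eqn_form}
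x \star x' = x + x' + \Gamma_{1}(x,x') + \Gamma_{2}(x',x),
\end{equation}
where $\Gamma_{i}$ is attached by \eqref{eqn_Gamma} to a uniquely determined quadruple $(\xi_{i},\eta_{i},\beta_{i},\zeta_{i})$. Moreover $\beta_{i}(a,\eta_{j}(c,d)) = 0$ for all $i,j \in \{1,2\}$.
\end{proposition}
\begin{proof}
Choose a basis of each summand. Each coordinate of $x \star x'$ is given by a unique polynomial in the coordinates of $x$ and $x'$ having degree less than $p$ in each variable. Apply Proposition \ref{prop_linear} for $j = 1,\ldots,5$. It shows that, in each monomial of a coordinate of weight $\sigma$, the weights of the factors form a partition of $\sigma$. The only nontrivial partitions available are
\[ \{1\} \cup \{2\}, \quad \{3\} \cup \{4\}, \quad \{5\} \cup \{2\}, \quad \{1\} \cup \{3,4\}, \quad \{1\} \cup \{3\} \cup \{4\}. \]
Since $x \star 0 = 0 \star x = x$, we deduce that \eqref{eqn_form} holds up to an extra term $\theta(x,x') \in W$. This term is a sum of six trilinear maps, evaluated at
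\[ (a,c',d'), \quad (a',c,d), \quad (a,c,d'), \quad (a',c,d'), \quad (a,c',d), \quad (a',c',d). \]

Now regard $a \in A$, $c \in C$, and $d \in D$ as elements of $X$, and define $\gamma_{x}$ as in \eqref{eqn_gamma}. We have $a \star c = c \star a = a+c$ and $a \star d = d \star a = a+d$. Hence $\gamma_{c}$ and $\gamma_{d}$ fix $a$. We also find that
\[ \gamma_{c}(d) = d \star (-\eta_{1}(c,d)) \quad \mbox{and} \quad \gamma_{d}(c) = c \star (-\eta_{2}(c,d)). \]
Consider the set
\[ H_{a} = \{ x \in X \mid a \star x = x \star a = a + x \}. \]
It is the intersection of the centralizer of $a$ with the fixed subgroup of $\gamma_{a}$, so it is a subgroup of $(X,\star)$. It contains $c$ and $d$. It is invariant under $\gamma_{c}$ and $\gamma_{d}$, since these automorphisms fix $a$ and, $\Theta$ being abelian, commute with $\gamma_{a}$. Therefore $H_{a}$ contains $\eta_{1}(c,d)$, $\eta_{2}(c,d)$, and $c + d = c \star \gamma_{c}(d)$.

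The statement $\eta_{j}(c,d) \in H_{a}$ says precisely that $\beta_{i}(a,\eta_{j}(c,d)) = 0$ for $i = 1,2$. The statement $c + d \in H_{a}$ gives $\theta(a,c+d) = \theta(c+d,a) = 0$. Since $c \star d \in H_{a}$, we have
\[ (a+c) \star d = c \star (a+d) = a \star (c \star d) = a + c + d + \eta_{1}(c,d), \]
so $\theta(a+c,d) = \theta(c,a+d) = 0$. Using $d \star c$ in the same way gives $\theta(a+d,c) = \theta(d,a+c) = 0$. These six values are the values of the six trilinear maps, so $\theta = 0$.
\end{proof}

We say that $\Sigma$ is \textit{rigid} if each solution is determined by $\eta$, and is also determined by $(\xi,\beta,\zeta)$.

\begin{theorem} \label{thm_systems}
The group $G_{\Sigma}$ is Hopf-Galois if and only if $\Sigma$ has a solution. If $\Sigma$ is rigid then Proposition \ref{prop_solution_to_operation} gives a bijection between solutions of $\Sigma$ and $G_{\Sigma}$-operations.
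\end{theorem}
\begin{proof}
Distinct solutions give distinct operations by Proposition \ref{prop_solution_to_operation}. Conversely, let $\star$ be a $G_{\Sigma}$-operation, written as in \eqref{eqn_form}. The generator $g$ attached to a condition fixes $0$, so it is an automorphism of $(X,\star)$. If the condition is of kind (I) then $g(a) = a$ and $g(b) = b + sb$, and so
\begin{eqnarray*}
g(a \star b) & = & a + b + sb + \xi_{1}(a,b) + M\xi_{1}(a,b) + \mu(a,b), \\
g(a) \star g(b) & = & a + b + sb + \xi_{1}(a,b) + \beta_{1}(a,sb).
\end{eqnarray*}
Thus $(\xi_{1},\beta_{1})$ satisfies the condition, and the product $b \star a$ shows that $(\xi_{2},\beta_{2})$ does too. For kind (II) we have $g(a) = a + sa$ and $g(b) = b$, and the same two products show that $(\xi_{1},\zeta_{1})$ and $(\xi_{2},\zeta_{2})$ satisfy the condition. For kind (III) the map $g$ fixes $c$ and $d$, hence $c \star d$ and $d \star c$, and so $\eta_{1}$ and $\eta_{2}$ satisfy the condition.

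Together with Proposition \ref{prop_form}, this shows that $(\xi_{i},\eta_{j},\beta_{i},\zeta_{i})$ is a solution for all $i,j \in \{1,2\}$. If $\Sigma$ is rigid then these four solutions coincide. In that case $\Gamma_{1} = \Gamma_{2}$, and $\star$ is the operation of Proposition \ref{prop_solution_to_operation}.
\end{proof}

\section{Universality} \label{sec_universality}

Next we show that bilinear systems can imitate arbitrary polynomial equations. By introducing new variables for products, every affine scheme $\cQ$ of finite type over $\mathbb{Z}$ can be defined by polynomials $f_{1},\ldots,f_{\kappa}$ of degree at most $2$ in $\ell \geq 1$ variables.

For $\bx = (x_{1},\ldots,x_{\ell})$ put $\hat{\bx} = (1,x_{1},\ldots,x_{\ell})$, and choose bilinear forms $F_{i}$ with integer coefficients such that $F_{i}(\hat{\bx},\hat{\bx}) = f_{i}(\bx)$. For $\bx \in \F^{\ell}$ define a linear map $\Phi(\bx) : \F^{\ell+1} \rightarrow \F^{\ell+\kappa}$ by sending $\by = (y_{0},\ldots,y_{\ell})$ to
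\[ \Phi(\bx)\by = \left( y_{1} - x_{1}y_{0}, \ldots, y_{\ell} - x_{\ell}y_{0},\ F_{1}(\hat{\bx},\by), \ldots, F_{\kappa}(\hat{\bx},\by) \right). \]
The matrix entries of $\Phi(\bx)$ are affine functions of $\bx$. If $y_{0} = 1$ then
\begin{equation} \label{eqn_Phi}
\Phi(\bx)\by = 0 \quad \Leftrightarrow \quad \by = \hat{\bx} \mbox{ and } \bx \in \cQ(\F).
\end{equation}

\begin{theorem} \label{thm_universality}
Let $\cQ$ be an affine scheme of finite type over $\mathbb{Z}$, presented as above, and let $k = 3\ell + \kappa + 5$. For each prime $p \geq 5$ there is a supersoluble transitive group $G_{p}$ of degree $p^{k}$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The Hopf-Galois structures on any separable extension with group $G_{p}$ are in bijection with $\cQ(\F_{p})$, and they all have elementary abelian type.
\item The group $G_{p}$ is generated by the translations of $\F_{p}^{k}$, a torus with weights independent of $p$, and the reductions modulo $p$ of a fixed finite set of quadratic maps $\mathbb{Z}^{k} \rightarrow \mathbb{Z}^{k}$.
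\item Every number field has an extension with group $G_{p}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We define a bilinear system $\Sigma$ with
\[ A = B = C = D = \F, \quad Y = Z = 0, \quad U = \F^{\ell}, \quad V = \F^{\ell+1}, \quad W = \F^{\ell+\kappa}, \]
so that $\dim X = k$. The unknowns amount to a vector $\bx = \xi(1,1)$, a vector $\by = \eta(1,1)$, and a linear map $\beta(1,-) : V \rightarrow W$. For each standard basis vector $v$ of $V$ we impose the condition $\beta(1,v) = \Phi(\bx)v$. Its right hand side is affine in $\bx$, so it is of kind (I), with $s(1) = v$. We also impose $y_{0} = 1$; after multiplication by the first basis vector of $W$, this is of kind (III).

Under these conditions \eqref{eqn_quadratic} reads $\Phi(\bx)\by = 0$. By \eqref{eqn_Phi}, the solutions of $\Sigma$ correspond to the points $\bx \in \cQ(\F)$, with $\by = \hat{\bx}$. In particular $\Sigma$ is rigid. Take $G_{p} = G_{\Sigma}$. Then (i) follows from Theorems \ref{thm_correspondence} and \ref{thm_systems}, (ii) is clear from the construction, and (iii) follows from Shafarevich's theorem.
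\end{proof}

\begin{example} \label{eg_cubic}
Take $f_{1} = x_{2} - x_{1}^{2}$ and $f_{2} = x_{1}x_{2} - 2$. We obtain extensions of degree $p^{13}$ whose Hopf-Galois structures correspond to the cube roots of $2$ in $\F_{p}$. There is exactly one structure if $p \equiv 2 \pmod{3}$. If $p \equiv 1 \pmod{3}$ then, by a theorem of Gauss, there are three if $p$ has the form $x^{2} + 27y^{2}$, and none otherwise.

No cyclotomic field contains $\sqrt[3]{2}$. By Chebotarev's theorem, for every $m$ both of the last two cases therefore occur for infinitely many primes $p \equiv 1 \pmod{3m}$. So in this family the Hopf-Galois property is not determined by congruence conditions on $p$, and the number of structures is not polynomial on residue classes.
\end{example}

\begin{example}
Take $f_{1} = x_{3} - x_{1}^{2}$ and $f_{2} = x_{2}^{2} - x_{1}x_{3} + x_{1}$. We obtain extensions of degree $p^{16}$ having exactly $p - a_{p}$ Hopf-Galois structures, where $a_{p}$ is the trace of Frobenius on the elliptic curve $y^{2} = x^{3} - x$.
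\end{example}

Applying Theorem \ref{thm_universality} to the polynomial $\prod_{i=1}^{m} (x - i)$, with $p > m$, we obtain

\begin{corollary}
For each integer $m \geq 0$, every number field has an extension admitting exactly $m$ Hopf-Galois structures.
\end{corollary}

\section{The complexity of the existence problem} \label{sec_complexity}

In this section a transitive group of degree $n$ is given by a list of generating permutations, and we ask how quickly one can decide whether it is Hopf-Galois. The \textit{Exponential Time Hypothesis} (ETH) asserts that for some $\delta > 0$ the satisfiability of 3-CNF formulae in $m$ variables cannot be decided in time $O(2^{\delta m})$. By a theorem of Impagliazzo, Paturi, and Zane \cite{IPZ01}, it implies that the satisfiability of 3-CNF formulae with $m$ clauses cannot be decided in time $2^{o(m)}$.

Theorem \ref{thm_universality} yields no lower bound here, since it encodes fewer than $k$ unknowns in degree $p^{k}$. We shall instead encode almost $k^{2}$ unknowns, by arranging that many points of one variety share a single copy of its equations. Throughout, the prime $p \geq 5$ is fixed.

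\begin{definition} \label{defn_array}
An \textit{array problem} of size $(\nu,\ell,\kappa)$, with $\nu \geq 2$, consists of the following data:
\begin{itemize}
\item $\kappa$ polynomials of degree at most $2$ over $\F$, defining a subset $\cQ(\F)$ of $\F^{\ell}$;
\item a set $J \subseteq \{1,\ldots,\ell\}$ and vectors $\bt_{1},\ldots,\bt_{\nu} \in \F^{J}$;
\item a bilinear form $\Omega$ on $\F^{\ell}$.
\end{itemize}
A \textit{solution} is a list $\bx_{1},\ldots,\bx_{\nu} \in \cQ(\F)$ with $\bx_{i}|_{J} = \bt_{i}$ and $\Omega(\bx_{i},\bx_{j}) = 0$ for all $i,j$.
\end{definition}

We use Valiant's universal circuits \cite{Val76}. For each $s$ there is a Boolean circuit of size $O(s \log s)$, having data inputs and control inputs, that simulates any given circuit of size at most $s$ when its control inputs are set suitably. The circuit and the settings are computable in polynomial time. The routing by edge colours in the next proof is the classical one for three-stage switching networks.

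\begin{proposition} \label{prop_sat_to_array}
From a 3-CNF formula with $m$ clauses one can compute in polynomial time an array problem, with $\nu = O(\sqrt{m})$ and $\ell + \kappa = O(\nu \log \nu)$, that has a solution if and only if the formula is satisfiable.
\end{proposition}
\begin{proof}
Replace each variable by one copy for each of its occurrences, and join the copies by a cycle of implications. The new formula has $O(m)$ variables and clauses, and each variable occurs at most three times. For a suitable $h = O(\sqrt{m})$ we can divide the variables into $h$ blocks and the clauses into $h$ blocks, with at most $h/3$ members in each block.

Form the bipartite multigraph on these blocks having an edge for each occurrence of a variable in a clause. Its degrees are at most $h$. By K\"onig's theorem it has a proper edge colouring with $h$ colours, and one can be found in polynomial time. Call the variable blocks, the colours, and the clause blocks \textit{nodes}, and number them from $1$ to $\nu = 3h$.

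Introduce Boolean unknowns $z_{ij} = z_{ji}$ for $1 \leq i,j \leq \nu$. To an edge of colour $j$ joining the variable block $i$ to the clause block $i'$ we assign the unknowns $z_{ij}$ and $z_{ji'}$. Since the colouring is proper, no unknown is assigned to two edges. We impose a condition at each node:
\begin{itemize}
\item at a variable block, the unknowns assigned to occurrences of the same variable agree;
\item at a colour, the two unknowns assigned to each edge of that colour agree;
\item at a clause block, the clauses are satisfied when each occurrence is given the value of its unknown.
\end{itemize}
These conditions can be met if and only if the formula is satisfiable. The condition at node $i$ is tested by a circuit of size $O(\nu)$ with inputs $z_{i1},\ldots,z_{i\nu}$.

Take one universal circuit for all of these tests, with data inputs $z_{1},\ldots,z_{\nu}$, and write it using NAND gates. Introduce a variable over $\F$ for each input and each gate. Impose $x^{2} = x$ for each input, $x = 1 - x'x''$ for each gate with inputs $x',x''$, and $x = 1$ for the output. Adjoin further variables $\sigma_{1},\ldots,\sigma_{\nu}$, subject to no equations. This defines $\cQ(\F)$.

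Let $J$ consist of the control inputs and the $\sigma_{j}$. Let $\bt_{i}$ give the control setting for node $i$, and set $(\sigma_{1},\ldots,\sigma_{\nu})$ equal to the $i$th standard basis vector. Finally let $\Omega(\bx,\bx') = \sum_{j} (z_{j}\sigma_{j}' - \sigma_{j}z_{j}')$. The points $\bx_{i} \in \cQ(\F)$ with $\bx_{i}|_{J} = \bt_{i}$ correspond to the Boolean vectors satisfying the condition at node $i$. For such points we have $\Omega(\bx_{i},\bx_{j}) = z_{j}(\bx_{i}) - z_{i}(\bx_{j})$, so the equations $\Omega(\bx_{i},\bx_{j}) = 0$ express the symmetry $z_{ij} = z_{ji}$.
\end{proof}

Equation \eqref{eqn_quadratic} applies to all pairs $(a,c)$, whereas we wish to apply \eqref{eqn_Phi} only to the pairs $(\bx_{i},\hat{\bx}_{i})$. Conditions of kind (II) allow us to absorb the unwanted equations at little cost in dimension.

\begin{proposition} \label{prop_array_to_system}
From an array problem of size $(\nu,\ell,\kappa)$ one can compute in polynomial time a bilinear system, with $\dim X = O((\nu + \ell + \kappa)\log \nu)$ and $O(\dim X)$ conditions, that has a solution if and only if the array problem does.
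\end{proposition}
\begin{proof}
Define $\Phi(\bx) : \F^{\ell+1} \rightarrow W_{0} = \F^{\ell+\kappa}$ as in Section \ref{sec_universality}. For $\by \in \F^{\ell+1}$ we interpret $\Omega(\bx,\by)$ by ignoring the coordinate $y_{0}$. Let $r = \lceil \log_{2} \nu \rceil$, and let $\varepsilon_{1}(i),\ldots,\varepsilon_{r}(i) \in \{0,1\}$ be the binary digits of $i-1$. Below, $1 \leq i,j \leq \nu$ and $1 \leq h \leq r$.

Let $A$, $B$, and $C$ have bases $\{a_{i}\}$, $\{b_{0}\} \cup \{b_{j}\}$, and $\{c_{j}\}$ respectively. Let $V$ be the direct sum of $\F^{\ell+1}$ and a space with basis $\{v_{hj}, v_{hj}'\}$, and put
\[ D = \F, \quad Y = A^{r}, \quad U = \F^{\ell} \oplus W_{0}^{r} \oplus W_{0}^{r}, \quad W = W_{0} \oplus \F, \quad Z = W_{0}. \]
Write the components of $\xi$ as $(\chi, \theta_{1},\ldots,\theta_{r}, \theta_{1}',\ldots,\theta_{r}')$, and put $\bx_{i} = \chi(a_{i},b_{0})$. We impose four families of conditions.
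\begin{enumerate}[label=(\alph*)]
\item For each standard basis vector $v$ of $\F^{\ell+1}$ we require
\[ \beta(a_{i},v) = \left( \Phi(\bx_{i})v,\ \Omega(\bx_{i},v) \right) \mbox{ for all } i. \]
We do this with a condition of kind (I) in which $sb_{0} = v$, $sb_{j} = 0$, $M$ factors through $\F^{\ell}$, and $\mu(a_{i},b_{j}) = 0$. At the pairs $(a_{i},b_{j})$ this condition requires in addition that a linear function of $\chi(a_{i},b_{j})$ vanishes.
\item For each $h$ we require $\beta(a_{i},v_{hj}) = (\theta_{h}(a_{i},b_{j}),0)$ and $\theta_{h}(a_{i},b_{0}) = 0$ for all $i,j$. This is one condition of kind (I), with $sb_{j} = v_{hj}$ and $sb_{0} = 0$. We require the same with $v_{hj}'$ and $\theta_{h}'$ in place of $v_{hj}$ and $\theta_{h}$.
\item For each $h$, let $\iota_{h} : A \rightarrow Y$ be the $h$th inclusion, and let $\Delta_{h}$ be the endomorphism of $A$ with $\Delta_{h}a_{i} = \varepsilon_{h}(i)a_{i}$. We impose the two conditions
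\[ \zeta(\iota_{h}a,b) = \theta_{h}(a,b), \qquad \zeta(\iota_{h}\Delta_{h}a,b) = \theta_{h}'(a,b) \]
of kind (II). Together they give $\theta_{h}'(a_{i},b) = \varepsilon_{h}(i)\theta_{h}(a_{i},b)$.
\item Using one condition of kind (III) for each prescribed coordinate of $V$, we require
\[ \eta(c_{j},1) = \by_{j} + \sum_{h} \left( \varepsilon_{h}(j)v_{hj} - v_{hj}' \right), \]
where $\by_{j} \in \F^{\ell+1}$ has zeroth coordinate $1$ and $\by_{j}|_{J} = \bt_{j}$.
\end{enumerate}
The dimension and the number of conditions are as stated. When (a)--(d) hold, we have
\begin{equation} \label{eqn_array}
\beta(a_{i},\eta(c_{j},1)) = \Big( \Phi(\bx_{i})\by_{j} + \sum_{h} \left( \varepsilon_{h}(j) - \varepsilon_{h}(i) \right) \theta_{h}(a_{i},b_{j}),\ \Omega(\bx_{i},\by_{j}) \Big).
\end{equation}

Suppose that the system has a solution, so that \eqref{eqn_array} vanishes for all $i,j$. Taking $i = j$ and using \eqref{eqn_Phi}, we find that $\by_{i} = \hat{\bx}_{i}$ and $\bx_{i} \in \cQ(\F)$. Hence $\bx_{i}|_{J} = \bt_{i}$, and the second component of \eqref{eqn_array} gives $\Omega(\bx_{i},\bx_{j}) = 0$.

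Conversely, suppose that $\bx_{1},\ldots,\bx_{\nu}$ solve the array problem. Put $\chi(a_{i},b_{0}) = \bx_{i}$, $\chi(a_{i},b_{j}) = 0$, and $\by_{j} = \hat{\bx}_{j}$. For each pair $i \neq j$ choose $h$ with $\varepsilon_{h}(i) \neq \varepsilon_{h}(j)$, and choose $\theta_{h}(a_{i},b_{j})$ to make the first component of \eqref{eqn_array} vanish. Let all other values of the $\theta_{h}$ on basis vectors be zero. Now (c) defines $\zeta$ and the $\theta_{h}'$, (a) and (b) define $\beta$, and (d) defines $\eta$. All the conditions hold and \eqref{eqn_array} vanishes, so we have a solution.
\end{proof}

\begin{theorem} \label{thm_hardness}
Assume ETH. Then no algorithm decides in time
\[ n^{o(\log n / (\log\log n)^{4})} \]
whether a transitive group of degree $n$ is Hopf-Galois. In particular, there is no polynomial time algorithm. This remains true for supersoluble groups whose degree is a power of any fixed prime $p \geq 5$.
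\end{theorem}
\begin{proof}
Given a 3-CNF formula with $m$ clauses, Propositions \ref{prop_sat_to_array} and \ref{prop_array_to_system} produce a bilinear system $\Sigma$ with $\dim X = O(\sqrt{m}(\log m)^{2})$. By Theorem \ref{thm_systems}, the formula is satisfiable if and only if $G_{\Sigma}$ is Hopf-Galois. The degree $n = |X|$ satisfies $\log n = O(\sqrt{m}(\log m)^{2})$. The group has $O(\log n)$ generators, and these can be written out as permutations in time $n^{O(1)} = 2^{o(m)}$. An algorithm as in the statement would run on this input in time $2^{o((\log n)^{2}/(\log\log n)^{4})} = 2^{o(m)}$, contradicting ETH.
\end{proof}

For comparison, we record what is achieved by searching holomorphs, in the spirit of \cite{By96}.

\begin{proposition} \label{prop_upper_bound}
Whether a transitive group $G$ of degree $n = p^{k}$ is Hopf-Galois can be decided in time $n^{O(k^{2})}$.
\end{proposition}
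\begin{proof}
A group $N$ of order $n$ has $|\Hol(N)| \leq n^{k+1}$, so we may assume that $|G| \leq n^{k+1}$ and list the elements of $G$. A Sylow $p$-subgroup of $G$ is transitive. In it we can choose $g_{1},\ldots,g_{k}$ generating a transitive subgroup, by enlarging the orbit of the base point by a factor of at least $p$ at each step. There are $p^{O(k^{3})}$ power-commutator presentations for groups $N$ of order $p^{k}$, and at most $n^{k(k+1)}$ choices for the images of the $g_{i}$ in $\Hol(N)$. Each choice is compatible with at most one identification of $X$ with $N$ sending the base point to $e_{N}$. Each resulting operation can be tested in polynomial time.
\end{proof}

\begin{remark}
The problem lies in NP, since an operation can be verified in polynomial time. Under ETH, its restriction to powers of $p$ is therefore an NP problem that is neither in P nor NP-complete. We do not know the correct power of $\log n$ in the exponent.
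\end{remark}

\section{Minimal skew bracoids and primitive extensions} \label{sec_minimal}

The skew bracoids constructed above have many left ideals. In this section we consider the opposite extreme. Let $G \leq \Perm(X)$ be transitive, with $|X| > 1$. We call a $G$-stable regular subgroup $R$ \textit{minimal} if its only $G$-stable subgroups are $1$ and $R$. By Theorem \ref{thm_correspondence}, this means that the skew bracoid has exactly two left ideals, and that the Hopf-Galois structure is minimal. A minimal $R$ is characteristically simple.

We begin with the exceptional examples, which were found by Byott.

\begin{example} \label{eg_Byott}
In its action on the $8$ points of the projective line, $\PSL_{2}(7)$ normalizes exactly two elementary abelian regular subgroups \cite[Section 4]{By24}. Let $H \leq \Sym(r)$ be transitive, with $r \geq 1$, and let $G = \PSL_{2}(7) \wr H$ in its product action on $8^{r}$ points. This action is primitive. The $r$th direct power of either of the two subgroups is a $G$-stable regular subgroup.
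\end{example}

We need the following consequences of the classification of finite simple groups. Here $S$ is a nonabelian simple group.
\begin{enumerate}[label=(S\arabic*)]
\item \label{S_index} If $S$ has a subgroup of prime power index $p^{a} > 1$, then $S = A_{n}$ with $n = p^{a}$, or $S = \PSL_{n}(q)$ with $n$ prime and $p^{a} = (q^{n}-1)/(q-1)$, or $(S,p^{a})$ is one of $(\PSL_{2}(11),11)$, $(M_{11},11)$, $(M_{23},23)$, $(\PSU_{4}(2),27)$ \cite{Gu83}.
\item \label{S_out} The order of $\Out(S)$ is less than the index of any proper subgroup of $S$ \cite[Lemma 8]{HT26}, and $|\Out(S)|^{3} < |S|$ \cite[Lemma 4.8]{Fa13}.
\item \label{S_coset} If some coset of a normal subgroup of a group is contained in one conjugacy class, then that normal subgroup is soluble \cite[Theorem B]{GN16}.
\end{enumerate}
We write $v_{q}$ for the $q$-adic valuation, and recall that $v_{q}(r!) < r/(q-1)$ for each prime $q$.

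The next result removes the solubility hypothesis on point stabilizers from the main theorem of \cite{By24}. The cohomological reduction at the start of the proof goes back to Aschbacher and Guralnick \cite{AG84}.

\begin{proposition} \label{prop_abelian}
Suppose that $R$ is minimal and abelian, and is not contained in $G$. Then $G$ and $R$ are as in Example \ref{eg_Byott}.
\end{proposition}
\begin{proof}
Identify $R$ and $X$ with a vector space $V$ over $\F_{p}$, where $p$ is now any prime. Then $G$ is a transitive group of affine maps. Since $G \cap R = 1$, its linear action on $V$ is faithful and irreducible. A nontrivial normal subgroup of $G$ has orbits on $X$ of equal length greater than $1$, so its order is divisible by $p$. It is not a $p$-group, by irreducibility. Hence the socle of $G$ is a product $M = S_{1} \times \cdots \times S_{r}$ of nonabelian simple groups, and $C_{G}(M) = 1$.

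By Clifford's theorem $V$ is a semisimple $M$-module whose irreducible summands are nontrivial and $G$-conjugate. Suppose that two factors $S_{i}$, $S_{j}$ act nontrivially on a summand $V'$. Neither fixes a nonzero vector of $V'$, so inflation-restriction embeds $H^{1}(M,V')$ in the $S_{j}$-fixed points of $H^{1}(S_{i},V')$. As an $S_{j}$-module, $H^{1}(S_{i},V')$ is a section of a direct sum of copies of the semisimple module $V'$, and so it has no nonzero fixed points. Thus $H^{1}(M,V') = 0$. By conjugacy $H^{1}(M,V) = 0$, so $M$ fixes a point of $X$, which is impossible.

Therefore $V = V_{1} \oplus \cdots \oplus V_{r}$, where $V_{i} = [V,S_{i}]$ is centralized by the other factors. By irreducibility $G$ permutes the $V_{i}$ transitively, so the $S_{i}$ are all isomorphic to one group $S$. The perfect group $S_{i}$ acts on $V/V_{i}$ by translations, and hence trivially. The action of $M$ on $X$ is thus the product of affine actions of the $S_{i}$ on the $V_{i}$.

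Since all orbits of $M$ have the same length, all orbits of the $S_{i}$ on the $V_{i}$ have one length $p^{a} > 1$. Write $|V_{i}| = p^{d}$. The group $G/M$ embeds in $\Out(S) \wr \Sym(r)$ and is transitive on the $p^{(d-a)r}$ orbits of $M$. As $v_{p}(r!) < r$, we obtain
\begin{equation} \label{eqn_dimension}
S \hookrightarrow \GL_{d}(p), \qquad a \leq d \leq a + v_{p}(|\Out(S)|).
\end{equation}
We now go through the list in \ref{S_index}.

For the four individual pairs, \eqref{eqn_dimension} gives $d = a$. This is impossible, since $\GL_{1}(p)$ is abelian and $5 \nmid |\GL_{3}(3)|$.

Suppose that $S = A_{n}$ with $n = p^{a}$. Then $d = a$ if $p$ is odd, and $d \leq a+1$ if $p = 2$. The inequality $n!/2 \leq |\GL_{d}(p)|$ leaves only $n = 8$, $d = 4$. An element of order $5$ then fixes no nonzero vector of $V_{i}$, so it has exactly one fixed point in the affine action. But it fixes three points in an orbit of length $8$, a contradiction.

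Suppose that $S = \PSL_{n}(q)$, where $q$ is the $f$th power of a prime, and put $Q = q^{n-1}$. Then $p \nmid q$, and $S$ has an elementary abelian subgroup of order $Q$. Its normalizer permutes its nontrivial characters transitively, except when $n = 2$ and $q$ is odd, when there are two orbits of equal length. Outside the exceptional case we therefore have $d \geq Q-1$. Moreover $p$ is then odd, $p^{a} < 2Q$, and the odd part of $|\Out(S)|$ is at most $nf \leq Q$. Now \eqref{eqn_dimension} gives $p^{Q-1} < 2Q^{2}$. This fails for $Q \geq 5$. It also fails for $Q = 4$, since then $p \in \{5,7\}$.

So $n = 2$ and $q$ is odd. Then $p = 2$, the prime power $q = 2^{a}-1$ is prime, and $(q-1)/2 \leq d \leq a+1$. Hence $q = 7$, $a = 3$, and $d \leq 4$. The nontrivial irreducible $\F_{2}$-modules of $\PSL_{2}(7)$ have dimensions $3$, $3$, and $8$, so $d = 3$.

Thus $S_{i}$ is transitive on $V_{i}$ and maps isomorphically onto $\GL(V_{i})$. In particular it is its own normalizer in the affine group of $V_{i}$. After identifying the $V_{i}$ by means of elements of $G$, we have $S^{r} \leq G \leq S \wr \Sym(r)$, and so $G = S \wr H$ with $H$ transitive. The product decomposition of $X$ is determined by $G$, since the $i$th factor is the set of orbits of $\prod_{j \neq i} S_{j}$. Finally, $R$ is a product of regular subgroups on these factors, each normalized by $S$, and they coincide because $H$ normalizes $R$.
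\end{proof}

In the nonabelian case, the counting argument in the second half of the following proof is Damele's \cite{Da26}. The first case is needed because $G$ may be much larger than $X$.

\begin{proposition} \label{prop_nonabelian}
Suppose that $R$ is minimal and nonabelian, and let $R'$ be its centralizer in $\Perm(X)$. Then $G$ contains $R$ or $R'$.
\end{proposition}
\begin{proof}
We have $R = \rho_{\star}(X) \cong S^{r}$ and $R' = \lambda_{\star}(X)$, with $S$ nonabelian simple, and $RR' = R \times R'$. The group $G$ permutes the simple factors of $R$ transitively, and permutes those of $R'$ in the same way. The kernel of $G \rightarrow \Out(R) = \Out(S) \wr \Sym(r)$ is $M = G \cap RR'$. Suppose that $R \not\leq G$, so that $G \cap R = 1$. The projection of $M$ to $R$ is $G$-stable, so it is $R$ or $1$.

First suppose that it is $R$. Since $M \cap R = 1$, we have $M = \{ g\,\alpha(g) \mid g \in R \}$ for an isomorphism $\alpha : R \rightarrow R'$ commuting with the action of $G$. As $R$ and $R'$ are regular, the stabilizer of $x \in X$ in $R \times R'$ has the form $\{ g\,\alpha(\phi_{x}(g)) \mid g \in R \}$ for a unique $\phi_{x} \in \Aut(R)$. Moving $x$ by $\alpha(h) \in R'$ composes $\phi_{x}$ with conjugation by $h$, so the $\phi_{x}$ form a coset of $\Inn(R)$. Moving $x$ by an element of $G$ conjugates $\phi_{x}$ by the induced automorphism of $R$. Since $G$ is transitive, this coset lies in one conjugacy class of $\Aut(R)$, contradicting \ref{S_coset}.

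Hence $M \leq R'$. The group $G/M$ is transitive on the $|R':M|$ orbits of $M$, so
\begin{equation} \label{eqn_divides}
|R':M| \mbox{ divides } |\Out(S)|^{r}\,r!.
\end{equation}
The projections of $M$ to the simple factors of $R'$ all have the same index $m$. By \eqref{eqn_divides}, $m^{r}$ divides $|\Out(S)|^{r}r!$, so $m$ divides $|\Out(S)|$. Thus $m = 1$ by \ref{S_out}. By Scott's lemma \cite[Theorem 4.16]{PS18}, $M$ is a product of full diagonal subgroups with disjoint supports, and by transitivity these supports have a common size $c$.

If $c \geq 2$ then \eqref{eqn_divides} gives $v_{q}(|S|)/2 < v_{q}(|\Out(S)|) + 1/(q-1)$ for every prime $q$. It follows that $|S|$ divides $2|\Out(S)|^{2}$, which is incompatible with $|\Out(S)|^{3} < |S|$. Therefore $c = 1$ and $M = R'$.
\end{proof}

\begin{theorem} \label{thm_minimal}
Let $L/K$ be a separable extension of degree greater than $1$, with group $G \leq \Perm(X)$. The Hopf-Galois structure corresponding to a $G$-stable regular subgroup $R$ is minimal if and only if one of the following holds:
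\begin{enumerate}[label=(\roman*)]
\item $R$ is a minimal normal subgroup of $G$;
\item $G$ is primitive, and $R$ is the centralizer in $\Perm(X)$ of a nonabelian regular normal subgroup of $G$;
\item $G$ and $R$ are as in Example \ref{eg_Byott}.
\end{enumerate}
\end{theorem}
\begin{proof}
In case (i) minimality is clear. In cases (ii) and (iii) it holds because $G$ is primitive and the orbits of a $G$-stable subgroup of $R$ are blocks for $G$.

Conversely, let $R$ be minimal. If $R \leq G$ then (i) holds. Otherwise, by Propositions \ref{prop_abelian} and \ref{prop_nonabelian}, either (iii) holds or $R$ is nonabelian and $\lambda_{\star}(X) \leq G$. In the latter case the blocks for $G$ containing the base point are the subgroups of $(X,\star)$ invariant under its stabilizer. These are the left ideals, so $G$ is primitive and (ii) holds.
\end{proof}

A skew bracoid with soluble additive group that has no nontrivial proper normal left ideals has elementary abelian additive group. So Proposition \ref{prop_abelian} also classifies the simple skew bracoids of soluble type in which the action is faithful. For extensions without intermediate fields we obtain a complete solution of the existence problem.

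\begin{corollary} \label{cor_primitive}
Let $L/K$ be a separable extension of degree greater than $1$ with no proper intermediate fields, and let $G$ be its group. The number of Hopf-Galois structures on $L/K$ is
\begin{enumerate}[label=(\roman*)]
\item one, if $G$ has an abelian regular normal subgroup;
\item two, if $G$ has a nonabelian regular normal subgroup, or if $G = \PSL_{2}(7) \wr H$ in its product action of degree $8^{r}$;
\item zero, in all other cases.
\end{enumerate}
\end{corollary}
\begin{proof}
The group $G$ is primitive. Hence every $G$-stable regular subgroup is minimal, and every regular normal subgroup of $G$ is a minimal normal subgroup. If $R_{0}$ is a regular normal subgroup, then any other minimal normal subgroup is transitive and centralizes $R_{0}$, and so equals the centralizer of $R_{0}$ in $\Perm(X)$. This centralizer is $R_{0}$ itself precisely when $R_{0}$ is abelian. The groups in Example \ref{eg_Byott} have no regular normal subgroup. The result now follows from Theorem \ref{thm_minimal}.
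\end{proof}

\end{document}
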